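\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\Hpr}{H_{\mathrm{pr}}}
\newcommand{\stir}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
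\DeclareMathOperator{\Pl}{Pl}
\DeclareMathOperator{\Hir}{Hir}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\coef}{coef}

\title{Pl\"ucker formulas for the Hodge numbers of varieties of tangent lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feh\'er and Juh\'asz proved that the number of lines with prescribed tangencies to a generic degree $d$ hypersurface, when finite, is a polynomial in $d$. We remove the finiteness assumption. If the lines of tangency type $\lambda$ form a variety of dimension $\delta$, then all its Betti numbers and mixed Hodge numbers are polynomials in $d$ for $d\ge|\lambda|+\delta$, and in general this bound cannot be lowered. We find the leading term of the top Betti number. The main tool is a Lefschetz theorem, which expresses the cohomology below degree $\delta$ through that of the hypersurface and of $M_{0,s}$.

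We also prove that the Hirzebruch classes are polynomials in $d$, give a closed formula for all Pl\"ucker numbers, and prove the positivity part of a conjecture of B\'erczi and Feh\'er.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pl\"ucker's formulas for the numbers of flexes and bitangents of a plane curve are polynomials in its degree. The main theorem of Feh\'er and Juh\'asz \cite{FJ1} says the same about every finite count of lines with prescribed tangencies to a generic hypersurface. They present it as a model for what should hold for motivic invariants when the lines move in a family of positive dimension. We prove such an extension, both for additive invariants like the $\chi_y$ genus and for the individual cohomology groups.

\subsection{Pl\"ucker numbers and Hodge numbers}
Let $V=\C^n$ with $n\ge3$. We write $G=\Gr_2(V)$, $g=\dim G=2n-4$, and $S$ for the tautological bundle of $G$. Throughout, $f\in\Pol^d(V)$ is a generic form of degree $d\geq1$, and $Z_f\subset\PP(V)$ is its zero set. Cohomology has rational coefficients.

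Let $\lambda=(\lambda_1\ge\dots\ge\lambda_k)=(2^{e_2},3^{e_3},\dots)$ be a partition without $1$'s. It may be empty, and then we put $\lambda_1=0$. We set
\[
\tilde\lambda=(\lambda_1-1,\dots,\lambda_k-1),\qquad \aut\lambda=\prod_m e_m!,\qquad \varepsilon=\max(0,\lambda_1-n+1).
\]

\begin{definition}
The \emph{coincident root stratum} $Y_\lambda(d)\subset\Pol^d(\C^2)$ consists of the nonzero binary forms whose multiple roots have multiplicities exactly $\lambda_1,\dots,\lambda_k$. The \emph{variety of tangent lines of type $\lambda$} is
\[ \cT_\lambda Z_f=\{W\in G: f|_W\in Y_\lambda(d)\}. \]
\end{definition}

For $d\ge|\lambda|$ this is a smooth locally closed subvariety of dimension
\[ \delta=2n-4-|\tilde\lambda|, \]
and we always assume $\delta\ge0$. If $\delta=0$, its cardinality is the \emph{Pl\"ucker number} $\Pl_\lambda(d)$. More generally, the Pl\"ucker numbers $\Pl_{\lambda;i}(d)$ count lines of type $\lambda$ under a Schubert condition. They are the Schur coefficients of a $\GL(2)$-equivariant class \cite{FJ1}:
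\begin{equation}\label{eq:schur}
\big[\,\overline Y_\lambda(d)\big]=\sum_{r\le|\tilde\lambda|/2}\Pl_{\lambda;|\tilde\lambda|-2r}(d)\,s_{|\tilde\lambda|-r,r}.
\end{equation}
By \cite{FJ1} they are polynomials in $d$ for $d\ge|\lambda|$. For $\delta>0$ the natural substitutes for the cardinality are the Betti numbers $b_i$ of $\cT_\lambda Z_f$ and the Hodge numbers $h^{p,q}$ of the mixed Hodge structures $H^i(\cT_\lambda Z_f)$.

\begin{example}
Let $n=3$ and $\lambda=(2)$. Then $\cT_\lambda Z_f$ is the curve $Z_f$ with its flexes and the contact points of its bitangents removed. For $d\ge3$ the Hodge numbers of $H^1$ are
\[ h^{1,0}=h^{0,1}=\binom{d-1}2,\qquad h^{1,1}=3d(d-2)+d(d-2)(d-3)(d+3)-1. \]
The last formula fails for $d=2=|\lambda|$, so the range of validity has to depend on $\delta$.
\end{example}

\subsection{Results and structure of the paper}
Our main result is the following. For $\delta=0$, part (i) is the theorem of \cite{FJ1} on $\Pl_\lambda(d)$, with the same range of $d$.

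\begin{theorem}\label{thm:main}
Fix $n$ and $\lambda$.
\begin{enumerate}
\item[(i)] For $d\ge|\lambda|+\delta$, every Hodge number $h^{p,q}\big(H^i(\cT_\lambda Z_f)\big)$, and hence every Betti number, is a polynomial in $d$. In this range the normalization of $\overline{\cT_\lambda Z_f}$ is smooth, and its Hodge numbers are polynomials in $d$ as well.
\item[(ii)] The polynomial $b_i$ is zero for $i>\delta$ and has degree at most $n-1$ for $i<\delta$. The polynomial $b_\delta$ has the same leading term as $\binom{e_2+\delta}{\delta}\Pl_{\lambda\cup2^\delta}(d)$. Its degree is $|\lambda|+2\delta-\varepsilon$, and if $\varepsilon=0$ its leading coefficient is
\[ \frac{K_{(n-2,n-2),\,\tilde\lambda\cup1^\delta}}{\delta!\,\aut\lambda}, \]
where $K$ denotes the Kostka number.
\item[(iii)] If $\delta\ge2$ and the parts of $\lambda$ are not all equal, then $b_{\delta-1}$ differs from the value of its polynomial at $d=|\lambda|+\delta-1$.
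\end{enumerate}
\end{theorem}

In Section \ref{sec:coh} we write $\cT_\lambda Z_f$ as an integer combination of smooth projective varieties. This suffices to treat the Hirzebruch class $\Hir_y(\cT_\lambda Z_f)\in H^*(G)[y]$. Its lowest component is the fundamental class of the closure, and its integral is the $\chi_y$ genus. So the next theorem contains the polynomiality of all the $\Pl_{\lambda;i}(d)$.

\begin{theorem}\label{thm:hir}
Let $0\le j\le\delta$ and $c=|\tilde\lambda|+j$. For $d\ge c$ the component of $\Hir_y(\cT_\lambda Z_f)$ in $H^{2c}(G)[y]$ is a polynomial in $d$, of the form
\[ (-1)^j\binom{e_2+j}{j}\big[\,\overline{\cT_{\lambda\cup2^j}Z_f}\,\big]+O\big(d^{|\lambda|+2j-\varepsilon-1}\big). \]
In particular $\chi_y(\cT_\lambda Z_f)$ is a polynomial in $d$ for $d\ge2n-4$. For $\lambda=\emptyset$ and any $c\ge2$, the polynomial gives a wrong value at $d=c-1$.
\end{theorem}

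Additive invariants do not separate the cohomology groups. For this we prove a Lefschetz theorem in Section \ref{sec:lef}. A form in $Y_\lambda(d)$ has $s=d-|\tilde\lambda|$ distinct roots. Let $\Gamma=S_{d-|\lambda|}\times\prod_m S_{e_m}\subset S_s$ be the group of permutations of the roots that preserve multiplicities, and let $\St$ be the standard $(s-1)$-dimensional representation of $S_s$. For $s\ge3$ put
\[ \alpha_i=\dim H^i(M_{0,s})^\Gamma,\qquad \beta_i=\dim\big(H^i(M_{0,s})\otimes\St\big)^\Gamma+\alpha_{i-1}, \]
where $M_{0,s}$ is the moduli space of $s$ distinct ordered points on $\PP^1$. Let $\Hpr$ be the primitive part of $H^{n-2}(Z_f)$.

\begin{theorem}\label{thm:lef}
Let $d\ge|\lambda|$ and $s\ge3$. Then $\cT_\lambda Z_f$ is affine, and for $i<\delta$ there is an exact sequence of mixed Hodge structures
\[ 0\to\Q(-i)^{\oplus\alpha_i}\to H^i(\cT_\lambda Z_f)\to\Hpr(n-2-i)^{\oplus\beta_{i+2-n}}\to0. \]
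\end{theorem}

Part (i) of Theorem \ref{thm:main} is proved in Section \ref{sec:poly}. Leading terms and the sharpness of the bounds are the subject of Section \ref{sec:asym}.

In Section \ref{sec:closed} we return to the Pl\"ucker numbers. Define integers $W_l$ by $\sum_lW_lX^l=\prod_i\big((X+1)^{\lambda_i}-X^{\lambda_i}\big)$, and let $\stir li$ be the unsigned Stirling number of the first kind.

\begin{theorem}\label{thm:closed}
Let $\lambda\neq\emptyset$, $N=|\lambda|$, $M=|\tilde\lambda|$ and $0\le r\le M/2$. Then
\[ \Pl_{\lambda;M-2r}(d)=\frac1{\aut\lambda}\sum_{l=0}^M\sum_{i=0}^r(-1)^{r-i}\binom{M+1-i}{r-i}\stir li\,W_l\,d^i\prod_{j=l}^{N-1}(d-j). \]
As a polynomial in $d-N+1$ it has nonnegative coefficients. Consequently its coefficients in the basis $\binom{d-N}{l}$, $l\ge0$, are nonnegative.
\end{theorem}

B\'erczi and Feh\'er \cite{BF} conjecture that these last coefficients are nonnegative and log-concave. We do not prove the log-concavity.

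Appendix \ref{sec:trans} contains the facts we need about generic sections.

\section{Cohomological calculations}\label{sec:coh}

For a variety $X$, let $E(X)=\sum(-1)^ih^{p,q}\big(H^i_c(X)\big)u^pv^q$ be its Hodge--Deligne polynomial, and put $\LL=uv$. It is additive, it is multiplicative in Zariski locally trivial fibrations, and $\chi_y(X)=E(X)(-y,1)$.

\subsection{Incidence varieties}
Let $\Div^r=\PP(\Pol^dS)\to G$ be the space of lines with an effective divisor of degree $r$. A \emph{type} is a monomial $\tau=\prod_jz_{m_j,r_j}$ in formal variables $z_{m,r}$, where $m\ge2$ and $r\ge1$. We put
\[ N_\tau=\sum m_jr_j,\qquad k_\tau=\sum r_j,\qquad M_\tau=N_\tau-k_\tau,\qquad \tau!=\prod r_j!. \]
Since $N_\tau\le2M_\tau$, only finitely many types have a given $M_\tau$.

Let $\pi:B_\tau\to G$ be the fibre product of the spaces $\Div^{r_j}$. Its fibre is $B^0_\tau=\prod\PP^{r_j}$. A point $(W,(\Delta_j))$ of $B_\tau$ determines the divisor $\Delta=\sum m_j\Delta_j$ on $\PP(W)$, and the spaces $H^0(\mathcal O_\Delta(d))$ form a vector bundle $\cE_\tau$ of rank $N_\tau$. The \emph{incidence variety} $I_\tau\subset B_\tau$ is the zero locus of the section of $\cE_\tau$ induced by $f$.

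Let $F\subset G$ be the variety of lines contained in $Z_f$. It is smooth of codimension $d+1$, so it is empty for $d\ge g$. If $N_\tau\le d$, then $\Pol^d(V)$ generates $\cE_\tau$, so $I_\tau$ is a transversal zero locus, smooth of pure dimension $g-M_\tau$. If $N_\tau>d$, then $I_\tau$ lies over $F$.

\subsection{A sieve formula}
Take variables $x_2,x_3,\dots$, and write $x^\nu=\prod x_{\nu_i}$ for a partition $\nu$ without $1$'s. Define integers $n_{\nu,m}$ by
\begin{equation}\label{eq:euler}
(1-t)\Big(1+t+\sum_{m\ge2}x_mt^m\Big)=\prod_{\nu,\ m\ge2}(1-x^\nu t^m)^{-n_{\nu,m}}.
\end{equation}
Put $\zeta_m(x)=1+\sum_{r\ge1}z_{m,r}x^r$, and define integers $c_\tau$ by
\begin{equation}\label{eq:ctau}
\coef\Big(x^\lambda,\ \prod_{\nu,m}\zeta_m(x^\nu)^{n_{\nu,m}}\Big)=\sum_\tau c_\tau\,\tau .
\end{equation}
They depend on $\lambda$, but not on $d$ or $n$.

\begin{proposition}\label{prop:sieve}
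In the Grothendieck group of varieties over $G$,
\[ [\cT_\lambda Z_f]=\sum_{N_\tau\le d}c_\tau\big([I_\tau]-[B_\tau|_F]\big). \]
\end{proposition}

\begin{proof}
Fibre product over $G$, followed by addition of divisors, makes $\mathcal R=\prod_NK_0(\mathrm{Var}/\Div^N)$ a commutative ring. We interpret $z_{m,r}$, also for $m=1$, as the class of the map $\Div^r\to\Div^{mr}$, $\Delta\mapsto m\Delta$.

Consider a series $A=1+\sum_{\gamma}x^{\nu(\gamma)}t^{m(\gamma)}$, where $\gamma$ runs over a set of colours, $m(\gamma)\ge1$, and each power of $t$ occurs finitely often. Let $\Conf(A)\in\mathcal R[[x]]$ be the class of the space of lines with a finite set of distinct coloured points. Here a point of colour $\gamma$ enters the divisor with multiplicity $m(\gamma)$ and carries the weight $x^{\nu(\gamma)}$. A bijective morphism of complex varieties gives an equality of classes. Hence superposition of configurations gives $\Conf(AA')=\Conf(A)\Conf(A')$, and likewise $\Conf\big((1-x^\nu t^m)^{-1}\big)=\zeta_m(x^\nu)$.

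Divide \eqref{eq:euler} by $1-t$ and by the factors with $n_{\nu,m}<0$. Both sides become products of series of the above kind, and applying $\Conf$ yields
\[ \Conf\Big(1+t+\sum x_mt^m\Big)=\zeta_1(1)\prod_{\nu,m}\zeta_m(x^\nu)^{n_{\nu,m}}. \]
Take the coefficient of $x^\lambda$ over $\Div^d$. On the left we get the divisors of type $\lambda$, and on the right $\sum_{N_\tau\le d}c_\tau[B_\tau\times_G\Div^{d-N_\tau}]$. Now pull back along the section $G\setminus F\to\Div^d$ defined by $f$.
\end{proof}

\begin{lemma}\label{lem:ctau}
The coefficients $c_\tau$ have the following properties.
\begin{enumerate}
\item[(a)] If $c_\tau\ne0$, then $j:=M_\tau-|\tilde\lambda|\ge0$ and $k_\tau\le k+j$. If moreover $\lambda\ne\emptyset$, then $\tau$ has a factor $z_{m,r}$ with $m\ge\lambda_1$.
\item[(b)] Fix $j\geq0$. If $c_\tau\ne0$, $M_\tau=|\tilde\lambda|+j$ and $k_\tau=k+j$, then the generic divisor $\Delta$ has multiplicities $\lambda\cup2^j$. The sum of $c_\tau/\tau!$ over these types is $(-1)^j/(j!\aut\lambda)$.
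\item[(c)] The sum of $c_\tau E(B^0_\tau)$ over the types with given $N_\tau$ and $k_\tau$ has degree at most $k+1$ in $\LL$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:euler} is $1-t^2+\sum x_m(t^m-t^{m+1})$. So the only factor of \eqref{eq:ctau} with $\nu=\emptyset$ is $\zeta_2(1)^{-1}$, every other factor has $m\ge|\nu|$, and $n_{(m),m}=1$. If $\ell(\nu)$ is the length of $\nu$, every factor therefore satisfies
\[ m-1\ge|\nu|-\ell(\nu),\qquad m-2\ge|\nu|-2\ell(\nu). \]
Adding up, we get $M_\tau\ge|\tilde\lambda|$ and $M_\tau-k_\tau\ge|\tilde\lambda|-k$. A factor containing $x_{\lambda_1}$ has $m\ge\lambda_1$. This proves (a).

The second inequality is an equality only for the factors of $\zeta_2(1)^{-1}\prod_m\zeta_m(x_m)$. The substitution $z_{m,r}\mapsto t_m^r/r!$ turns this product into $\exp(-t_2+\sum x_mt_m)$, which proves (b).

For (c), substitute $z_{m,r}\mapsto E(\PP^r)\kappa^rt^{mr}$. Then $\zeta_m(x^\nu)^{-1}$ becomes $(1-\kappa x^\nu t^m)(1-\LL\kappa x^\nu t^m)$. The factor with $\nu=\emptyset$ is linear in $\LL$. In all other factors each $\LL$ comes with at least one of the $k$ variables of $x^\lambda$.
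\end{proof}

\subsection{The Hirzebruch class}
Let $T_y$ be the multiplicative characteristic class of the series $x(1+y)/(1-e^{-x(1+y)})-xy$. By \cite{BSY} there is a unique homomorphism $\Hir_y:K_0(\mathrm{Var}/G)\to H^*(G)[y]$ sending a proper map $\pi:X\to G$ with $X$ smooth to $\pi_!T_y(TX)$. Its integral is $\chi_y$. A subscript $c$ will denote the component in $H^{2c}$.

\begin{proof}[Proof of Theorem \ref{thm:hir}, except for the last sentence]
For all $d$ define
\[ J_\tau(d)=\pi_!\big(T_y(TB_\tau)\,\eu(\cE_\tau)/T_y(\cE_\tau)\big), \]
where $\eu$ is the Euler class. We have $J_\tau(d)_c=0$ for $c<M_\tau$. If $N_\tau\le d$, then $J_\tau(d)=\Hir_y(I_\tau)$. If $N_\tau>d$, then $\cE_\tau$ has a section without zeros over $G\setminus F$, so $J_\tau(d)$ restricts to zero there. The same is true of $\Hir_y(B_\tau|_F)$. For $c\le d$ the restriction $H^{2c}(G)\to H^{2c}(G\setminus F)$ is injective, so Proposition \ref{prop:sieve} gives
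\begin{equation}\label{eq:hir}
\Hir_y(\cT_\lambda Z_f)_c=\sum_{M_\tau\le c}c_\tau J_\tau(d)_c\qquad(d\ge c).
\end{equation}
The range of summation is finite and does not depend on $d$.

We compute $J_\tau(d)$ on the $k_\tau$-fold fibre product of $\PP(S)$ over $G$, which covers $B_\tau$ with degree $\tau!$. Let $H_i$ be the hyperplane class of the $i$-th point. Building up $\Delta$ one point at a time filters $\cE_\tau$ by line bundles. If the $i$-th point has multiplicity $m$, it contributes $m$ Chern roots of the form $dH_i+\gamma$, with $\gamma$ independent of $d$. So $J_\tau(d)_c$ is a polynomial in $d$ of degree at most $c+k_\tau$. Since $H_i^n=0$, at most $n-1$ of these $m$ factors of $\eu(\cE_\tau)$ can contribute $dH_i$. By Lemma \ref{lem:ctau}(a) the degree is thus at most $c+k_\tau-\varepsilon$ whenever $c_\tau\neq0$.

Hence the types with $k_\tau<k+j$ contribute $O(d^{|\lambda|+2j-\varepsilon-1})$ to \eqref{eq:hir}. The remaining types are those of Lemma \ref{lem:ctau}(b). For them and for large $d$, the variety $I_\tau$ covers $\overline{\cT_\mu Z_f}$, $\mu=\lambda\cup2^j$, with degree $\aut\mu/\tau!$. Their total contribution is therefore $(-1)^j\frac{\aut\mu}{j!\aut\lambda}[\,\overline{\cT_\mu Z_f}\,]$, as claimed.
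\end{proof}

\subsection{Earlier results}
Formulas for the classes \eqref{eq:schur} are given in \cite{FNR,ST,FJ1}, and for families of curves of any genus in \cite{Ra}. According to \cite{FJ1}, their polynomiality also follows from unpublished work of Kazarian. Juh\'asz \cite{J2} found the leading terms of all Pl\"ucker numbers, and remarked that a closed formula seemed out of reach.

Invariants of the varieties $\cT_\lambda Z_f$ are studied in Juh\'asz's thesis \cite{J1}, and a calculation of Euler characteristics through Chern--Schwartz--MacPherson classes is announced in \cite{FJ2}. To our knowledge, the polynomiality of these classes for large $d$ is due to Juh\'asz and to K\H om\H uves, whose unpublished work covers the strata with at least three distinct roots. We therefore claim no novelty for the case $y=-1$ of Theorem \ref{thm:hir}. Ikeda \cite{Ik} studied the incidence varieties with one point of contact, and Debarre and Manivel \cite{DM} proved a Lefschetz theorem for $F$. We do not know of earlier results on the Betti or Hodge numbers for general $\lambda$.

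Several ideas below are borrowed. The sieve is a relative form of the power structure of \cite{GLM}; see also \cite{VW}. Section \ref{sec:lef} combines the Cayley trick with the Radon transform \cite{Br}, and its division into two parts is analogous to the major and minor arcs of \cite{BS}. Recovering Hodge numbers from high weights, duality and $\chi_y$ is the method of Danilov and Khovanskii \cite{DK}.

\section{Proof of the Lefschetz theorem}\label{sec:lef}

The bundle $\Pol^dS$ is not ample and $Y_\lambda(d)$ is not closed, so the classical Lefschetz theorems do not apply. We show that in low degrees the only correction comes from evaluation at points. All complexes below underlie complexes of mixed Hodge modules \cite{Sa}, so the exact and spectral sequences respect mixed Hodge structures.

\subsection{Reduction to evaluation functionals}\label{sec:red}
Let $d\ge2$ and $P=\Pol^d(\C^2)$. Let $Y'$ be a smooth connected $\mathrm{PGL}(2)$-variety with a quasi-finite equivariant map to $\PP(P)$, and let $Y\to P\setminus0$ be its pullback. Let $\cY\to G$ be the bundle with fibre $Y$ associated with $S$. We write its points as $(W,h)$, and use $h$ also for the image in $\Pol^d(W)$. Then
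\[ \cT_Y=\{(W,h)\in\cY:h=f|_W\} \]
is smooth of pure dimension $w=\dim\cY-d-1$.

Identify $\Sym^dW$ with the dual of $\Pol^d(W)$. Let $Q=\PP(\Sym^dS)$, let $Q_1\cong\PP(S)$ be the subvariety of evaluation functionals, and let $Q_2=Q\setminus Q_1$. Put
\[ \cP=\cY\times_GQ,\qquad \cH=\{(W,h,[\psi])\in\cP:\psi(h)=\psi(f|_W)\}, \]
and let $\cP_i,\cH_i$ be the parts over $Q_i$. We have $D:=\dim\cP=w+2d+1$. The divisor $\cH$ is smooth and transversal to $\cP_1$.

\begin{proposition}\label{prop:vanish}
We have $H^j(\cP_2,\cH_2)=0$ for $j<D$.
\end{proposition}

\begin{proof}
Let $L$ be the total space of $\mathcal O(1)$ over $Q_2$, which is generated by $\Pol^d(V)$. Let $\rho:\cP_2\to L$ send $(W,h,[\psi])$ to the linear function $\psi\mapsto\psi(h)$ on $\C\psi$. The map $Q_2\to\PP(\Sym^dV)$ is injective, because $\Sym^dW\cap\Sym^dW'=\Sym^d(W\cap W')$. By Lemma \ref{lem:C}(c) it is enough to show that the complex $C$ of that lemma satisfies $C[D+1]\in{}^pD^{\ge0}(L)$.

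The complex $C$ does not involve $f$, and locally over $G$ everything is a product. So we may replace $G$ by a point and $D$ by $\dim Y+d$. Then $L$ is an open subset of $\check\PP=\PP(P^\vee\oplus\C)$. The map $\iota:Y\to\PP=\PP(P\oplus\C)$, $h\mapsto[h:1]$, is quasi-finite. We have $\cP_2\times_{Q_2}L=Y\times L$, and the complement of the graph of $\rho$ is the preimage of
\[ U=\{([h:a],[\psi:b]):\psi(h)\ne ab\}\subset\PP\times\check\PP. \]
The pair $(\PP\times\check\PP,U)$ is locally trivial over $\PP$. By the K\"unneth formula, $R(\iota\times\mathrm{id})_*$ therefore commutes with the extension by zero of the constant sheaf from $U$. Since $\PP$ is proper, $C$ is the restriction to $L$ of
\[ R\varpi_!\big((R\iota_*\Q_Y\boxtimes\Q_{\check\PP})|_U\big), \]
where $\varpi:U\to\check\PP$ is the projection. As $\iota$ is quasi-finite and $\varpi$ is affine, both $R\iota_*$ and $R\varpi_!$ preserve ${}^pD^{\ge0}$. The claim follows, since $Y\times\check\PP$ is smooth of dimension $D+1$.
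\end{proof}

\begin{corollary}\label{cor:red}
In this situation the following hold.
\begin{enumerate}
\item[(a)] For $i\le w$ we have $H^i(\cY,\cT_Y)\cong H^{i+2}(\cP_1,\cH_1)(1)$.
\item[(b)] Modulo Laurent monomials in $u,v$ of total degree at most $w$,
\[ E(\cT_Y)\equiv\LL^{-d-1}\big(E(\cY)+\LL E(\cH_1)-E(\cP_1)\big). \]
\end{enumerate}
\end{corollary}

\begin{proof}
The map $\cP\to\cY$ is a $\PP^d$-bundle, and $\cP\setminus\cH$ is an $\mathbb A^d$-bundle over $\cY\setminus\cT_Y$. Hence $H^i(\cY,\cT_Y)\cong H^{i+2d}(\cP,\cH)(d)$. Now (a) follows from Proposition \ref{prop:vanish} and the Gysin sequence of $(\cP_1,\cH_1)\subset(\cP,\cH)$, where the codimension is $d-1$.

The same description gives $\LL E(\cH)-E(\cP)=\LL^{d+1}E(\cT_Y)-E(\cY)$. Since $\cP_2$ and $\cH_2$ are smooth, $H^j(\cP_2,\cH_2)$ has weights at least $j-1$. By Proposition \ref{prop:vanish} only weights $\ge D-1$ occur. By Poincar\'e duality on $\cP_2$ and $\cH_2$, the polynomial $E(\cP_2)-\LL E(\cH_2)$ then has degree at most $2D-(D-1)=w+2d+2$. This proves (b).
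\end{proof}

\subsection{The case of a coincident root stratum}
\begin{proof}[Proof of Theorem \ref{thm:lef}]
Take $Y=Y_\lambda(d)$, so that $\cT_Y=\cT_\lambda Z_f$ and $w=\delta\le g$. Write $\cM=M_{0,s}$, and recall that $H^i(\cM)$ is a direct sum of copies of $\Q(-i)$ \cite{Ge}.

\emph{Step 1: the space $\cY$.} Labelling the roots gives a $\Gamma$-covering $\tilde\cY\to\cY$ with a $\Gamma$-equivariant map to $\cM$. Placing three of the points at $0,1,\infty$, we get an algebraic family of forms $h_m\in Y$ with labelled roots, for $m\in\cM$. The map $(m,\phi)\mapsto(\operatorname{im}\phi,\,h_m\circ\phi^{-1})$ identifies
\[ \tilde\cY=\cM\times\big(\operatorname{Inj}(\C^2,V)/\mu_d\big), \]
where $\mu_d$ is the group of $d$-th roots of unity. The space of injective linear maps $\operatorname{Inj}(\C^2,V)$ is $g$-connected, so
\begin{equation}\label{eq:HY}
H^i(\cY)\cong H^i(\cM)^\Gamma\cong\Q(-i)^{\oplus\alpha_i}\qquad(i\le g).
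\end{equation}
The equation $f\circ\phi=h_m$ forces a linear map $\phi$ to be injective, since $h_m$ is not a power of a linear form. Thus $\cT_\lambda Z_f$ is a finite quotient of a closed subvariety of $\cM\times\operatorname{Hom}(\C^2,V)$, and it is affine.

\emph{Step 2: lines through a point.} Fix $v\in V\setminus0$, and let
\[ R=\{(W,h)\in\cY:v\in W\},\qquad R'=\{(W,h)\in R:h(v)=1\}. \]
We claim that
\begin{equation}\label{eq:HR}
H^b(R,R')\cong\Q(1-b)^{\oplus\beta_{b-2}}\qquad(b\le n-1).
\end{equation}
In particular this group vanishes for $b\le1$.

Let $(\tilde R,\tilde R')$ be the preimage of the pair in $\tilde\cY$. Sending $(m,\phi)$ to $(m,\phi^{-1}v)$ makes $\tilde R$ a fibre bundle over $\cM\times\Sigma$, where $\Sigma=(\C^2\setminus0)/\mu_d$. Its fibre is $V\setminus\C v\simeq S^{2n-3}$. Over $m\in\cM$, the subspace $\tilde R'$ is the preimage of $\Sigma'_m=\{h_m=1\}/\mu_d$, which is $\PP^1$ minus the $s$ roots. The pair $(\Sigma,\Sigma'_m)$ has two nonzero cohomology groups:
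\[ H^2=H^1(\Sigma'_m)=\St(-1),\qquad H^3=H^3(\Sigma)=\Q(-2). \]
The first identification is given by the residues at the labelled roots. By the Gysin sequence of the sphere bundle, the fibres of $(\tilde R,\tilde R')\to\cM$ have the same cohomology in degrees $\le2n-2$. These groups form constant local systems on $\cM$, on which $\Gamma$ acts through $\St$ and trivially, respectively. So the relevant terms of the Leray spectral sequence are
\[ E_2^{a,2}=H^a(\cM)\otimes\St(-1),\qquad E_2^{a,3}=H^a(\cM)(-2). \]
A term of total degree $b$ is pure of type $(b-1,b-1)$, so the differentials between these terms vanish. Taking $\Gamma$-invariants gives \eqref{eq:HR}.

\emph{Step 3: the pair $(\cP_1,\cH_1)$.} A point of $\cP_1$ is a triple $(W,h,\ell)$ with $\ell\subset W$ one-dimensional. Apply Lemma \ref{lem:C} to the total space $L$ of $\mathcal O(d)$ over $\PP(V)$ and to $\rho(W,h,\ell)=h|_\ell$. This map is equivariant for $\GL(V)\times\C^*$, where $\C^*$ scales $h$ and the fibres of $L$. Hence $C$ is conic, and its restriction to the zero section is $Rp_*C=0$ \cite[Prop.~3.7.5]{KS}. The complement of the zero section is a single orbit with connected stabilizer. There the cohomology sheaves of $C$ are therefore constant, with stalks $H^b(R,R')$. Lemma \ref{lem:C}(b) gives a spectral sequence
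\[ H^a(\PP(V),Z_f)\otimes H^b(R,R')\Longrightarrow H^{a+b}(\cP_1,\cH_1). \]
The first factor is $\Hpr$ for $a=n-1$, and it is zero unless $a=n-1$ or $a=2n-2$. By \eqref{eq:HR} the column $a=2n-2$ vanishes in total degrees below $2n$. It does not affect the total degrees $\le2n-2$. By Corollary \ref{cor:red}(a), for $i\le\delta$ we obtain
\[ H^i(\cY,\cT_Y)\cong\Hpr\otimes H^{i+3-n}(R,R')(1)\cong\Hpr(n-1-i)^{\oplus\beta_{i+1-n}}. \]
This group has weight $2i-n$, while $H^i(\cY)$ has weight $2i$ by \eqref{eq:HY}. So the map $H^i(\cY,\cT_Y)\to H^i(\cY)$ is zero for $i\le\delta$, and the long exact sequence of the pair breaks into the required short ones.
\end{proof}

\begin{example}
For the lines transversal to a cubic surface we have $n=4$, $\lambda=\emptyset$ and $s=3$. The theorem gives $(b_0,b_1,b_2,b_3)=(1,0,0,6)$. The other lines form the image of $\PP(TZ_f)$, in which $27$ rational curves are contracted. Hence $\chi(\cT_\emptyset Z_f)=6-(18-27)=15$ and $b_4=20$.
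\end{example}

\section{Polynomiality of the Hodge numbers}\label{sec:poly}

Note that $|\lambda|+\delta=g+k$. By the Lefschetz hyperplane theorem and Hirzebruch--Riemann--Roch, the Hodge numbers of $\Hpr$ are polynomials in $d$ of degree at most $n-1$, for all $d\geq1$.

\subsection{The Hodge--Deligne polynomial}
\begin{proposition}\label{prop:E}
For $d\ge g+k$ the coefficients of $E(\cT_\lambda Z_f)$ are polynomials in $d$. So are those of $E(I_{\tau_0})$, where $\tau_0=\prod_{e_m>0}z_{m,e_m}$.
\end{proposition}

\begin{proof}
As $d\ge g$, the variety $F$ is empty, and so is $I_\tau$ for $N_\tau>d$. By Proposition \ref{prop:sieve},
\[ E(\cT_\lambda Z_f)=\sum_{w=0}^\delta E_w,\qquad E_w=\sum_{M_\tau=g-w}c_\tau E(I_\tau). \]
The equality $\chi_y(I_\tau)=\int_GJ_\tau(d)$ holds for every $\tau$, both sides being zero if $N_\tau>d$. So $E_w(u,1)$ is a polynomial in $d$. This settles $w=0$. In general, Poincar\'e duality gives $E_w(u,v)=\LL^wE_w(u^{-1},v^{-1})$. Thus the terms of total degree $>w$ determine those of degree $<w$, and then $E_w(u,1)$ determines those of degree $w$. It remains to treat the terms of degree $>w$ for $w\ge1$.

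For $N_\tau\le d$ we have $I_\tau=\cT_Y$ with $Y'=B^0_\tau\times\PP^{d-N_\tau}$ in Section \ref{sec:red}. Put $\eta=E(Y')$. The points of $Y'$ whose divisor misses a given point of $\PP^1$ form an affine space, of class $\eta_0=\LL^{d-M_\tau}$. Over a flag $\ell\subset W$, the fibre of $\cP_1$ has class $(\LL-1)\eta$. The fibre of $\cH_1$ has class $(\LL-1)(\eta-\eta_0)$ if $\ell\in Z_f$, and $\eta_0$ otherwise. These fibrations are Zariski locally trivial, so
\[ \LL E(\cH_1)-E(\cP_1)=\big((\LL-1)\eta-\LL\eta_0\big)\Pi,\qquad \Pi:=E(\PP^{n-2})\big(\LL E(Z_f)-E(\PP^{n-1})\big). \]
Also $E(\cY)=(\LL-1)\eta\,E(G)$ and $(\LL-1)\eta=(\LL^{d-N_\tau+1}-1)E(B^0_\tau)$. With $\Theta=E(G)+\Pi$, Corollary \ref{cor:red}(b) becomes
\begin{equation}\label{eq:EI}
E(I_\tau)\equiv\LL^{-N_\tau}\big(E(B^0_\tau)\Theta-\LL^{k_\tau}\Pi\big)-\LL^{-d-1}E(B^0_\tau)\Theta
\end{equation}
modulo terms of degree $\le w$. We claim that, in the same sense,
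\begin{equation}\label{eq:Ew}
E_w\equiv\sum_{M_\tau=g-w}c_\tau\,\LL^{-N_\tau}\big(E(B^0_\tau)\Theta-\LL^{k_\tau}\Pi\big),
\end{equation}
where the types with $N_\tau>d$ are included. The right side depends on $d$ only through $E(Z_f)$, so this will finish the proof for $\cT_\lambda Z_f$.

To prove the claim, group the types by $N_\tau$, which also fixes $k_\tau$. By Lemma \ref{lem:ctau}(c), the sum $\sum c_\tau E(B^0_\tau)$ over a group has degree at most $k+1$ in $\LL$. So does $\sum c_\tau\LL^{k_\tau}$, which is its term of degree $k_\tau$. Hence \eqref{eq:Ew} differs from the sum obtained from \eqref{eq:EI} by a combination of terms $\LL^a\Theta$ and $\LL^a\Pi$ with
\[ a\le(k+1)-(d+1)\le-g. \]
In $\LL E(Z_f)-E(\PP^{n-1})$ everything cancels except $-1$ and the contribution of $\Hpr$, which has degree $n$. So $\Pi$ has degree at most $3n-4\le2g+1$, and $\Theta$ has degree at most $2g+1$. The difference therefore has degree at most $1\le w$, which proves \eqref{eq:Ew}.

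The same argument applies to the single type $\tau_0$, because $E(B^0_{\tau_0})$ has degree $k$ in $\LL$.
\end{proof}

\subsection{Stability of $\alpha_i$ and $\beta_i$}
\begin{lemma}\label{lem:stab}
Let $\Gamma_0$ be a subgroup of $S_k$. For $k+l\ge3$ put $a_i(l)=\dim H^i(M_{0,k+l})^{\Gamma_0\times S_l}$.
\begin{enumerate}
\item[(a)] The number $a_i(l)$ is independent of $l$ for $l\ge i+1$.
\item[(b)] If $\Gamma_0=\prod S_{e_m}$ with at least two $e_m$ positive, then $a_i(i)<a_i(i+1)$ for $i\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following formula \cite{Ge,KL}. For $\sigma\in S_s$ and a prime power $q$,
\[ (q^3-q)\sum_i(-1)^i\operatorname{tr}\big(\sigma,H^i(M_{0,s})\big)q^{s-3-i} \]
is the number of $s$-tuples of distinct points of $\PP^1(\overline{\mathbb F}_q)$ that Frobenius permutes by $\sigma$. We average it over $\Gamma_0\times S_l$.

For $\sigma\in\Gamma_0$ the number of choices of the first $k$ points is a monic polynomial $p_\sigma(q)$ of degree $k$. The average over $S_l$ counts the Frobenius-stable $l$-element sets disjoint from them. By the Euler product over the closed points of $\PP^1$, their number is
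\[ \coef\Big(t^l,\ \frac{(1+t)(1-qt^2)}{1-qt}\prod_c\frac1{1+t^c}\Big), \]
where $c$ runs over the cycle lengths of $\sigma$. Put $z=-1/q$ and replace $t$ by $t/q$. We get
\[ \sum_ia_i(l)z^i=\coef\Big(t^l,\ \frac{1+zt^2}{1-t}\,\Xi(z,zt)\Big),\qquad
\Xi(z,x)=\frac{1-x}{|\Gamma_0|}\sum_{\sigma\in\Gamma_0}\frac{\kappa_\sigma(z)}{\prod_c(1+(-x)^c)}, \]
where $\kappa_\sigma(z)=q^{-k}p_\sigma(q)/(1-z^2)$ is a power series in $z$ with constant term $1$. Thus $a_i(l)-a_i(l-1)$ is the coefficient of $z^it^l$ in $(1+zt^2)\,\Xi(z,zt)$. It is zero for $l\ge i+2$, which proves (a).

For $l=i+1$ it equals $\coef\big(x^{i-1},\Xi(0,x)\big)$. In the permutation representation we have $\prod_c(1+(-x)^c)^{-1}=\det(1+x\sigma)/\det(1-x^2\sigma)$. Solomon's formula \cite{So} for the average of this quotient gives, in the situation of (b),
\[ \Xi(0,x)=(1-x)\prod_m\prod_{j=1}^{e_m}\frac{1+x^{2j-1}}{1-x^{2j}}. \]
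At least two of the factors equal $1/(1-x)$, so all coefficients are positive.
\end{proof}

Let $l=d-|\lambda|$. The representation $\St\oplus\Q$ is the permutation representation on the roots. By Frobenius reciprocity,
\[ \beta_j=\sum_x\dim H^j(M_{0,s})^{\Gamma_x}-\alpha_j+\alpha_{j-1}, \]
where $x$ runs over representatives of the $\Gamma$-orbits of roots. Each stabilizer $\Gamma_x$ has the form $\Gamma_0\times S_l$ or $\Gamma_0\times S_{l-1}$, with $\Gamma_0$ independent of $d$. So for $s\ge3$, Lemma \ref{lem:stab}(a) shows that
\begin{equation}\label{eq:stable}
\text{$\alpha_i$ is constant for $l\ge i+1$, and $\beta_j$ is constant for $l\ge j+2$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(i)}]
Since $F=\emptyset$, the map $I_{\tau_0}\to G$ is finite. By transversality the preimage of $\cT_\lambda Z_f$ is dense in $I_{\tau_0}$, and it maps bijectively onto $\cT_\lambda Z_f$. So the smooth projective variety $I_{\tau_0}$ is the normalization of the closure, and Proposition \ref{prop:E} proves the statement about it. The same proposition covers the case $\delta=0$.

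Let $\delta\ge1$ and $l\ge\delta$, and suppose first that $s=k+l\ge3$. By Theorem \ref{thm:lef} the variety is affine, so $H^i=0$ for $i>\delta$. For $i<\delta$ we have $i+1\le l$ and $(i+2-n)+2\le l$. By \eqref{eq:stable} the exponents in Theorem \ref{thm:lef} do not depend on $d$, so the Hodge numbers of $H^i$ are polynomials of degree at most $n-1$. Finally, Poincar\'e duality gives
\[ E(\cT_\lambda Z_f)=\sum_{i,p,q}(-1)^i\,h^{p,q}\big(H^i(\cT_\lambda Z_f)\big)\,u^{\delta-p}v^{\delta-q}, \]
so Proposition \ref{prop:E} shows that the Hodge numbers of $H^\delta$ are polynomials too.

There are two cases with $s\le2$. In each we only have to check that the groups $H^i$ with $i\ne\delta$ are the same as for larger $d$. The first is $k=0$, $l=\delta=2$, $n=3$. Here, for every $d\ge2$, the variety is the complement of the irreducible dual curve. So it is affine and connected, and $H^1=0$. The second is $k=l=\delta=1$. This curve is the quotient of the affine variety $\{\phi:f\circ\phi=x^{d-1}y\}$ by a free action of $\C^*$, so it is affine. Its number of components is the coefficient of $\LL$ in $E$. That coefficient is $1$ for all larger $d$, hence also here by Proposition \ref{prop:E}.
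\end{proof}

\section{Asymptotic behaviour and sharpness of the bounds}\label{sec:asym}

\subsection{Betti numbers}
We need the following result of \cite{FJ1,J2}. If $|\tilde\mu|=2n-4$, then $\Pl_\mu(d)$ has degree $|\mu|-\max(0,\mu_1-n+1)$, and its coefficient of $d^{|\mu|}$ is $K_{(n-2,n-2),\tilde\mu}/\aut\mu$.

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(ii)} and \textup{(iii)}]
The statements on $b_i$ for $i\ne\delta$ were obtained above. For $\delta=0$, part (ii) is the result just quoted, so let $\delta\ge1$ and $\mu=\lambda\cup2^\delta$. Theorem \ref{thm:hir} with $j=\delta$ and $y=-1$ computes the Euler characteristic, and gives
\[ b_\delta=\binom{e_2+\delta}\delta\Pl_\mu(d)+O\big(d^{|\mu|-\varepsilon-1}\big)+O(d^{n-1}). \]
The degree of $\Pl_\mu$ is $|\mu|-\varepsilon$. It exceeds $n-1$: it is at least $2n-3$ if $\varepsilon=0$, and at least $2\delta+n-1$ otherwise. Since $\binom{e_2+\delta}\delta=\aut\mu/(\delta!\aut\lambda)$, this proves (ii).

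In (iii) we have $k\ge2$ and $g\ge5$, so $n\ge4$. Put $i=l=\delta-1$. Then $s\ge3$, and Theorem \ref{thm:lef} gives $b_i=\alpha_i+\beta_{i+2-n}\dim\Hpr$. By \eqref{eq:stable} the number $\beta_{i+2-n}$ already has its stable value. By Lemma \ref{lem:stab}(b) the number $\alpha_i$ is smaller than its stable value.
\end{proof}

\subsection{Hirzebruch classes}
\begin{proof}[End of the proof of Theorem \ref{thm:hir}]
Let $\lambda=\emptyset$, $y=0$ and $c=d+1\le g$. In this range $F$ is nonempty \cite{DM}, so $[F]=\eu(\Pol^dS)\ne0$. We compute the difference of the two sides of \eqref{eq:hir}.

Here $\sum c_\tau\tau=\zeta_2(1)^{-1}$, and $T_0$ is the Todd class. Let $\mathcal L=\mathcal O(2,\dots,2)$ on $B^0_\tau$. If $N_\tau\le d$, then $\Hir_0(B_\tau|_F)_c=[F]$. If $N_\tau>d$, then $\Pol^dS$ is a subbundle of $\cE_\tau$. The quotient has fibres $H^1(\mathcal O(d)(-\Delta))$, and on $B^0_\tau$ it is the sum of $N_\tau-d-1$ copies of $\mathcal L^{-1}$. By Riemann--Roch, $J_\tau(d)_c=\chi\big((1-\mathcal L)^{N_\tau-d-1}\big)[F]$. By Proposition \ref{prop:sieve}, the polynomial therefore exceeds the true value by $[F]$ times
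\begin{equation}\label{eq:error}
\sum_\tau c_\tau\,\chi\big(B^0_\tau,(1-\mathcal L)^{\max(0,N_\tau-d-1)}\big).
\end{equation}
From $\sum_r\chi(\PP^r,\mathcal O(2a))t^{2r}=(1-t^2)^{-2a-1}$ we get $\sum c_\tau\chi(\mathcal L^a)t^{N_\tau}=(1-t^2)^{2a+1}$, and hence $\sum c_\tau\chi\big((1-\mathcal L)^a\big)t^{N_\tau}=(1-t^2)(2t^2-t^4)^a$. So \eqref{eq:error} is the coefficient of $t^{d+1}$ in
\[ (1-t^2)\Big(\frac t{1-t}+\frac1{1-2t+t^3}\Big)=t+t^2+\frac{1+t}{1-t-t^2}. \]
This coefficient is positive. For $d\ge2$ it is a Fibonacci number.
\end{proof}

\section{A closed formula for the Pl\"ucker numbers}\label{sec:closed}

This section is independent of the previous ones. As in \cite{FJ1}, we write the class \eqref{eq:schur} in the Chern roots $a,b$ of $S^\vee$. Define a linear map $\Phi$ on polynomials in $u,v$ by
\[ \Phi(u^pv^q)=\varphi_{p,q}=\prod_{i=0}^{p-1}\big(ia+(d-i)b\big)\prod_{i=0}^{q-1}\big(ib+(d-i)a\big). \]
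For $d\ge N$, the forms vanishing on the divisor $\sum\lambda_ix_i$ make up a vector bundle over $(\PP^1)^k$, which covers $\overline Y_\lambda(d)$ with degree $\aut\lambda$. At a torus fixed point the divisor has multiplicities $p$ and $q$ at the two poles, whose tangent weights are $b-a$ and $a-b$. The quotient of $\Pol^d(\C^2)$ by the fibre has Euler class $\varphi_{p,q}$. The standard localization argument (compare \cite{FNR,ST}) gives
\begin{equation}\label{eq:loc}
\aut\lambda\cdot\big[\,\overline Y_\lambda(d)\big]=(b-a)^{-k}\,\Phi\Big(\prod_i(u^{\lambda_i}-v^{\lambda_i})\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Write $x^{\overline l}=x(x+1)\cdots(x+l-1)$ and $\xi=da/(b-a)$. By Vandermonde's identity,
\[ \frac{\varphi_{N-q,q}}{(b-a)^N}=\xi^{\overline q}\,(\xi+q+d-N+1)^{\overline{N-q}}=\sum_l\binom{N-q}{l-q}\xi^{\overline l}\prod_{j=l}^{N-1}(d-j). \]
The binomial coefficient is the coefficient of $X^l$ in $(X+1)^{N-q}X^q$. Hence \eqref{eq:loc} equals
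\[ \sum_{l=0}^M W_l\prod_{j=l}^{N-1}(d-j)\ \sum_{i}\stir li(da)^i(b-a)^{M-i}. \]
To find the coefficient of $s_{M-r,r}$, multiply by $b-a$ and take the coefficient of $a^rb^{M+1-r}$. This gives the closed formula.

For positivity, note that $\varphi_{p+1,q}-\varphi_{p,q+1}=(b-a)(d-p-q)\varphi_{p,q}$. By the definition of the Kostka numbers,
\[ \prod_i(u^{\lambda_i}-v^{\lambda_i})=(u-v)^{k-1}\sum_{j\le M/2}K_{(M-j,j),\tilde\lambda}\,\big(u^{M+1-j}v^j-u^jv^{M+1-j}\big). \]
Let $\partial\theta=\big(\theta(a,b)-\theta(b,a)\big)/(b-a)$. The two identities turn \eqref{eq:loc} into
\begin{equation}\label{eq:pos}
\prod_{i=M+1}^{N-1}(d-i)\ \sum_{j\le M/2}K_{(M-j,j),\tilde\lambda}\ \varphi_{j,j}\ \partial\prod_{i=j}^{M-j}\big(ia+(d-i)b\big).
\end{equation}
Put $x=d-M$. Call a polynomial \emph{positive} if it is a nonnegative combination of terms $x^ls_\nu$. Products of positive polynomials are positive. For $i\le M/2$ the polynomial
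\[ \omega_i(d)=\big(ia+(d-i)b\big)\big(ib+(d-i)a\big)=i(d-i)\,s_2+\big(i^2+(d-i)(d-2i)\big)s_{1,1} \]
is positive, and hence so is $\varphi_{j,j}=\prod_{i<j}\omega_i(d)$.

Pairing $i$ with $M-i$ writes $\prod_{i=j}^{M-j}\big(z+ia+(M-i)b\big)$ as a product of factors $z^2+Ms_1z+\omega_i(M)$ and possibly one factor $z+\frac M2s_1$. So its coefficients as a polynomial in $z$ are Schur positive. Substituting $z=xb$ and using $\partial 1=0$ and $\partial b^l=s_{l-1}$, we see that the last factor in \eqref{eq:pos} is positive.

Finally, $x$ and the factors $d-i$ in front of the sum are each $d-N+1$ plus a nonnegative integer. So the Pl\"ucker numbers have nonnegative coefficients in $d-N+1$, and then in $d-N$. Every power of $d-N$ is a nonnegative combination of the $\binom{d-N}l$.
\end{proof}

\appendix
\section{Transversality and generic sections}\label{sec:trans}

Suppose that a finite-dimensional space of sections generates a vector bundle over a smooth variety. By generic smoothness, a generic section is transversal to any given map from a smooth variety to the total space. This gives the smoothness and transversality statements made above for $\cT_\lambda Z_f$, $F$, $I_\tau$, $\cT_Y$, $\cH$ and $\cH_1$.

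We use two facts about constructible complexes. First, the subcategory ${}^pD^{\ge0}$ is preserved by $R\pi_*$ for quasi-finite $\pi$ and by $R\pi_!$ for affine $\pi$ \cite[2.2.5, 4.1.2]{BBD}. Second, for a morphism $\pi$ of varieties over a base and a given complex $K$, the formation of $R\pi_*K$ commutes with restriction to a generic fibre \cite[Th.~finitude, 1.9]{De}.

\begin{lemma}\label{lem:C}
Let $p:L\to Q$ be a line bundle generated by a finite-dimensional space $A$ of sections, and let $\rho:X\to L$ be a morphism. Let $\jmath$ be the inclusion of the complement of the graph of $\rho$ into $X\times_QL$. Put $C=R\mathrm{pr}_*\,\jmath_!\Q$, where $\mathrm{pr}$ is the projection to $L$. Let $f\in A$ be generic, and let $X_f=\rho^{-1}(f(Q))$.
\begin{enumerate}
\item[(a)] $Rp_*C=0$.
\item[(b)] $H^*(X,X_f)\cong H^*(Q,f^*C)$.
\item[(c)] If $Q\to\PP(A^\vee)$ is quasi-finite and $C[D+1]\in{}^pD^{\ge0}(L)$, then $H^j(X,X_f)=0$ for $j<D$.
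\end{enumerate}
\end{lemma}

\begin{proof}
(a) The graph is a section of the line bundle $X\times_QL\to X$, so the direct image of $\jmath_!\Q$ on $X$ is already zero.

(b) The evaluation map $Q\times A\to L$ is smooth. Apply smooth base change along it, and then restrict to a generic point of $A$.

(c) The induced map $\pi:L\to\PP=\PP(A^\vee\oplus\C)$ is quasi-finite, and $f(Q)$ is the preimage of a generic hyperplane $H$. The complex $K=R\pi_*C$ satisfies $K[D+1]\in{}^pD^{\ge0}$. Since $\PP\setminus H$ is affine, $H^{j+1}_c(\PP\setminus H,K)=0$ for $j<D$. By (a) we have $H^*(\PP,K)=0$, so $H^j(H,K)=0$ for $j<D$. The base change argument of (b), applied to the universal hyperplane, gives $H^j(H,K)=H^j(Q,f^*C)$. Now use (b).
\end{proof}

\end{document}
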